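# Proof of a metal-insulator transition in a topologically trivial 2D system of chiral unitary class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-dimensional tight-binding model of class AIII, with short-range disorder, square symmetry and vanishing weak indices, has both an Anderson insulating phase and a metallic phase. The transition is driven by a random bond polarization whose characteristic function has compact support. At weak polarization, the zero-energy Green function decays exponentially and the dc conductivity vanishes. Above an explicit threshold, vortices are exactly absent, and the conductivity obeys an explicit positive lower bound. The same method shows that any density of unpaired adatoms turns the staggered square-lattice insulator into a metal.

*Introduction.* Whether a two-dimensional (2D) disordered system can conduct at zero temperature depends on its symmetry class [1]. In the chiral classes, Gade and Wegner found no localization corrections in any order of perturbation theory [2]. Insulating phases nevertheless exist [3,4], and König *et al.* attributed the metal-insulator transition (MIT) to vortices of the sigma model [5]. Karcher, Gruzberg and Mirlin studied this transition numerically on a staggered square lattice of class AIII [6]. They obtained a phase diagram and the estimate $\nu=1.55\pm0.1$.

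The existence of the metal in Ref. [6] rests on finite-size data and on a renormalization group (RG) that is not controlled at its fixed point. Here we prove that such a transition occurs in this symmetry class, and we bound the conductivity throughout an open region of the metallic phase. The proof uses a different microscopic model, and it does not determine $\nu$.

*Chiral classes.* Later work has treated classes BDI and CII and the effect of a weak topological term, again by numerics and RG [7–9]. Conductivities are known exactly for certain continuum Dirac models [10], which have no insulating phase. Rigorous delocalization in 2D has been obtained from a change of Chern number [11], which locates transport somewhere between two insulators. For 2D band matrices there are lower bounds on the localization length [12]. We know of no published proof of a positive dc conductivity throughout a 2D phase with short-range disorder and no topological index.

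We use several known ideas. An imaginary vector potential probes localization [13]. The phase-averaged logarithm of a determinant is convex, as for Ronkin functions and dimer models [14]. Statistical symmetries control the stiffness of disordered elastic systems [15]. The new step is a charge pump [16] that leaves the disorder ensemble invariant. Together with convexity, it gives a Bogoliubov-type inequality for the conductivity.

*Model.* Each bond $e=(\mathbf x,\mathbf x+\mathbf e_\mu)$ of the square lattice carries a polarization $a_e=Rb_e$, with $R>0$. The $b_e$ are independent and have a common even density with all moments finite. We assume that
$$
\phi(k)\equiv\langle e^{ikb_e}\rangle=0\qquad\text{for } |k|\ge1 . \tag{1}
$$
An example is a density proportional to the squared Fourier transform of a smooth, real, even function supported in $[-\frac12,\frac12]$.

Let $d_{\mathbf x}=\sum_{\rm out}a_e-\sum_{\rm in}a_e$, with sums over the two bonds that start at $\mathbf x$ and the two that end there. We place $m_{\mathbf x}=5+\lceil|d_{\mathbf x}|\rceil$ orbitals of each sublattice, $A$ and $B$, at site $\mathbf x$. Each bond then transfers $a_e$ orbitals of type $A$, with the fractional one left in transit. Precisely, the bond holds one $A$ orbital at $\mathbf x+\alpha_e\mathbf e_\mu$, where $\alpha_e=a_e-\lfloor a_e\rfloor$, and site $\mathbf x$ retains
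$$
n_{\mathbf x}=m_{\mathbf x}-\sum_{\rm out}\lceil a_e\rceil+\sum_{\rm in}\lfloor a_e\rfloor
=m_{\mathbf x}-d_{\mathbf x}-\sum_{\rm out}(1-\alpha_e)-\sum_{\rm in}\alpha_e\ \ge 2 \tag{2}
$$
of them. The $B$ orbitals do not move. The two sublattices have equally many orbitals, and the geometry at a site depends on its four bonds only.

The Hamiltonian is
$$
H=\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix},\qquad
D_{ij}=\xi_{ij}\,e^{-\gamma U(\mathbf r_i-\mathbf r_j)},\qquad U(\mathbf r)=\sqrt{1+r^2}-1 . \tag{3}
$$
Here $i\in A$, $j\in B$, and the $\xi_{ij}$ are independent standard complex Gaussians. Large $\gamma$ weakens the hopping between sites, as the staggering $\delta$ does in Ref. [6]. The ensemble is in class AIII and has all symmetries of the square lattice. These include reflections that preserve the sublattices, so both weak indices vanish.

We use $L\times L$ open boxes, in which missing bonds have $a_e=0$ and hold no orbital, and $L\times L$ tori. On a torus we sum over periodic images and introduce a complex vector potential $z=g+i\theta$, $|g|\le\gamma/2$:
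$$
D_{ij}(z)=\sum_{\mathbf w\in\mathbb Z^2}\xi_{ij\mathbf w}\,e^{-\gamma U(\mathbf r)+zr_1},\qquad \mathbf r=\mathbf r_i-\mathbf r_j+L\mathbf w . \tag{4}
$$
In a box only $\mathbf w=0$ is kept. Averages $\langle\cdot\rangle$ include the twist $\theta\in[0,2\pi/L)$.

A zero of $\det D(z)$ is a zero-energy Bloch solution with decay length $1/|{\rm Re}\,z|$. Let $\mathcal N(h)$ be the number of zeros with $|{\rm Re}\,z|<h$, counted modulo $2\pi i/L$ and with multiplicity.

The zero-energy Kubo-Greenwood conductivity, in units of $e^2/\pi h$, is
$$
\sigma_L(\eta)=\frac{2\pi^3}{L^2}\big\langle{\rm Tr}\,v\,\delta_\eta(H)\,v\,\delta_\eta(H)\big\rangle,\qquad
\delta_\eta(H)=\frac{\eta/\pi}{H^2+\eta^2}, \tag{5}
$$
where $v=i[H,X]$ and $X$ is the horizontal position. We assign each orbital to its nearest site and write $G(\mathbf x,\mathbf y)$ for the blocks of $G=D^{-1}$. The trace norm is $\|\cdot\|_1$. Constants $C$ may depend on the model parameters, but not on $L$ or $\eta$.

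**Theorem 1.** *The limit $\sigma(\eta)=\lim_{L\to\infty}\sigma_L(\eta)$ exists and is the same for both boundary conditions.*

*(i) Insulator. There is a constant $\gamma_0$, and for each $\gamma\ge\gamma_0$ an $R_0>0$, such that for $R\le R_0$ and every open box*
$$
\big\langle\|G(\mathbf x,\mathbf y)\|_1^{3/2}\big\rangle^{2/3}\le Ce^{-|\mathbf x-\mathbf y|},\qquad \sigma(\eta)\le C\eta^{2/5}. \tag{6}
$$

*(ii) Metal. For every $\gamma>0$ and every $R\ge2/\pi$,*
$$
\liminf_{\eta\to0}\sigma(\eta)\ \ge\ \frac{2\pi}{3\gamma}. \tag{7}
$$
*Moreover, on every torus and for all integers $1\le k\le L/6$,*
$$
\langle\mathcal N(3\gamma k/L)\rangle\ge k . \tag{8}
$$

Thus, for each $\gamma\ge\gamma_0$, increasing $R$ drives an MIT between $R_0$ and $2/\pi$. We give the main argument below and three technical estimates in the Supplementary Material (SM).

*Conductivity.* Define
$$
\Phi_L(g,\eta)=\frac1{2L^2}\big\langle\ln\det[D^\dagger(z)D(z)+\eta^2]\big\rangle .
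$$
The average is independent of $\theta$, so $\partial_g^2=4\partial_z\partial_{\bar z}$. Since $D$ is holomorphic in $z$,
$$
\partial_z\partial_{\bar z}\ln\det(D^\dagger D+\eta^2)={\rm Tr}\,T^\dagger T,\qquad
T=\eta\,(DD^\dagger+\eta^2)^{-1/2}J\,(D^\dagger D+\eta^2)^{-1/2},
$$
where $J=\partial_zD$. The off-diagonal blocks of $v$ are $-iJ$ and $iJ^\dagger$. Comparison with Eq. (5) gives
$$
\sigma_L(\eta)=\frac{4\pi}{L^2}\langle{\rm Tr}\,T^\dagger T\rangle=2\pi\,\partial_g^2\Phi_L\big|_{g=0}. \tag{9}
$$
Section S-I of the SM shows that $\Phi_L$ and $\partial_g^2\Phi_L$ converge as $L\to\infty$, to limits independent of the boundary condition.

We also need the smoothed density of states (DOS) integrated up to energy $\eta$,
$$
\rho_L(\eta)=\eta\,\partial_\eta\Phi_L(0,\eta)=\frac1{L^2}\Big\langle\sum_{i\in A}(1-p_i)\Big\rangle,\qquad
p_i=\Big[\frac{DD^\dagger}{DD^\dagger+\eta^2}\Big]_{ii}\in[0,1].
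$$
Section S-II shows that
$$
\rho_L(\eta)\le C/\ln(1/\eta),\qquad 0<\eta<1. \tag{10}
$$
In particular there is no flat band of zero modes, which could contribute to Eq. (5) without any transport.

*Sliding inequality.* Fix the geometry, and let $f$ be the average of $\frac12\ln\det(D^\dagger D+\eta^2)$ over the $\xi$'s. Below, $p_i$ is also averaged over the $\xi$'s.

**Lemma 1.** *Let $f_\pm$ be the value of $f$ at $g=\pm h$ after each $A$ orbital $i$ has been displaced horizontally by $\Delta_i^\pm$. Let $f_0$ be its value at $g=0$ without displacement. Then*
$$
\tfrac12(f_++f_-)-f_0\ge\sum_ip_ic_i, \tag{11}
$$
$$
c_i=\frac h2(\Delta_i^+-\Delta_i^-)-\frac\gamma2|\Delta_i^++\Delta_i^-|-\frac\gamma4\big[(\Delta_i^+)^2+(\Delta_i^-)^2\big].
$$

*Proof.* Write each hopping in Eq. (4) as $\xi e^u$. By the Cauchy-Binet formula, $\det(D^\dagger D+\eta^2)$ is a sum of squared moduli of polynomials in the hoppings. Its logarithm is therefore plurisubharmonic in the complex variables $u$. The phases of the $\xi$'s are uniform, so $f$ does not depend on ${\rm Im}\,u$. Hence $f$ is jointly convex in ${\rm Re}\,u$.

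As any one ${\rm Re}\,u\to-\infty$, $f$ has a finite limit, so it is also nondecreasing in each ${\rm Re}\,u$. On a torus these statements follow by truncating the sum over $\mathbf w$ and passing to the limit.

For a hopping in row $i$, the three configurations have
$$
u^0=-\gamma U(\mathbf r),\qquad u^\pm=-\gamma U(\mathbf r+\Delta_i^\pm\mathbf e_1)\pm h(r_1+\Delta_i^\pm).
$$
Since $|\partial_1U|\le1$ and $\partial_1^2U\le1$, Taylor's formula gives $\frac12(u^++u^-)\ge u^0+c_i$. The derivative of $f$ under a common shift of all $u$ in row $i$ is $p_i$. Convexity, monotonicity and convexity again give
$$
\tfrac12(f_++f_-)\ge f\big(\tfrac12(u^++u^-)\big)\ge f(u^0+c)\ge f_0+\sum_ip_ic_i .\qquad\blacksquare
$$

*Absence of vortices.* To use Eq. (11), we need displacements that carry a net current and leave the ensemble unchanged.

**Lemma 2.** *Let $R\ge2/\pi$ and $s\in\mathbb Z/L$. On the torus, adding $s$ to $a_e$ on every horizontal bond does not change the distribution of the geometry.*

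*Proof.* By Eq. (2), the geometry is a function of the $d_{\mathbf x}$ and the $\alpha_e$. Their joint law is determined by its Fourier transform,
$$
\Big\langle e^{\,i\sum_{\mathbf x}\vartheta_{\mathbf x}d_{\mathbf x}+2\pi i\sum_eq_e\alpha_e}\Big\rangle=\prod_e\phi(Rk_e),\qquad
k_e=\vartheta_{\mathbf x}-\vartheta_{\mathbf y}+2\pi q_e , \tag{12}
$$
where $e=(\mathbf x,\mathbf y)$, $\vartheta_{\mathbf x}\in\mathbb R$ and $q_e\in\mathbb Z$. The shift multiplies Eq. (12) by $\exp(is\sum_{\rm hor}k_e)$.

By Eq. (1), the product vanishes unless $|k_e|<\pi/2$ on every bond. In that case the circulation of $k$ around a plaquette is a multiple of $2\pi$ with modulus less than $2\pi$, so it is zero. Summing over a row of plaquettes shows that all $L$ rows of horizontal bonds have the same sum of $k_e$. This sum is a multiple of $2\pi$. Hence $\sum_{\rm hor}k_e\in2\pi L\mathbb Z$, and the multiplier equals 1. $\blacksquare$

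Equation (12) is the weight of an XY model whose stiffness grows with $R$. The condition $|k_e|<\pi/2$ is the vortex-excluding constraint of Ref. [17]. Compact Fourier support is used in a related way in the theory of signal quantization [18]. In the language of Ref. [5], $R^2$ acts as the bare Gade coupling, and the vortex fugacity vanishes for $R\ge2/\pi$. The proof does not rely on this interpretation.

*Metallic phase.* Let $R\ge2/\pi$, $0<h\le\gamma/2$, and $s\in\mathbb Z/L$ with $0<s\le\frac12$. The shifts by $\pm s$ leave every $d_{\mathbf x}$, and hence every $B$ orbital, unchanged. On a horizontal bond $(\mathbf x,\mathbf y)$ with fractional part $\alpha$, they are realized by the following displacements.

- The bond orbital has $\Delta^+=\min(s,1-\alpha)$ and $\Delta^-=-\min(s,\alpha)$.
- If $\alpha>1-s$, one orbital of site $\mathbf x$ has $\Delta^+=\alpha+s-1$ and $\Delta^-=0$.
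- If $\alpha<s$, one orbital of site $\mathbf y$ has $\Delta^+=0$ and $\Delta^-=\alpha-s$.

A site supplies at most two orbitals, and $n_{\mathbf x}\ge2$, so they can be chosen distinct. Summing over the orbitals attached to one bond gives
$$
\sum\Delta^\pm=\pm s,\qquad \sum(\Delta^\pm)^2\le s^2,\qquad
\sum|\Delta^++\Delta^-|=2(\alpha+s-1)_++2(s-\alpha)_+ .
$$
Since $\phi(2\pi Rq)=0$ for integers $q\ne0$, $\alpha$ is uniform on $[0,1)$. The last sum therefore has mean $2s^2$, and
$$
\Big\langle\sum_ic_i\Big\rangle\ge L^2\big(hs-\tfrac32\gamma s^2\big).
$$
Also $c_i\le hs$, so $\sum p_ic_i\ge\sum c_i-hs\sum(1-p_i)$. By Lemma 2, the average of $f_\pm$ over the geometry is $L^2\Phi_L(\pm h,\eta)$. Averaging Eq. (11) gives our central inequality,
$$
\tfrac12\big[\Phi_L(h,\eta)+\Phi_L(-h,\eta)\big]-\Phi_L(0,\eta)\ \ge\ [1-\rho_L(\eta)]\,hs-\tfrac32\gamma s^2 . \tag{13}
$$

Take $\eta$ so small that $\bar\rho=C/\ln(1/\eta)<1$. Let $L\to\infty$ with $s\to(1-\bar\rho)h/3\gamma$. The right-hand side is then at least $(1-\bar\rho)^2h^2/6\gamma$. Letting $h\to0$ and using Eq. (9), we find
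$$
\sigma(\eta)\ge\frac{2\pi}{3\gamma}\Big[1-\frac{C}{\ln(1/\eta)}\Big]^2 .
$$
This proves Eq. (7).

*Finite-size scaling.* We can instead let $\eta\to0$ in Eq. (13) at fixed $L$. Then $\rho_L\to0$, and $\Phi_L$ decreases to $L^{-2}\langle\ln|\det D(z)|\rangle$, which is finite by Sec. S-II.

By Eq. (4), $\det D(z)=e^{\beta z}P(e^{Lz})$, with $\beta$ real and $P$ analytic in an annulus. We count its zeros with Jensen's formula, as is done for transfer matrices [19]. The twist average of $\ln|\det D(g+i\theta)|$ is piecewise linear in $g$, and its slope jumps by $L$ at the real part of each zero. The left-hand side of Eq. (13) therefore equals
$$
\frac1{2L}\Big\langle\sum_{\rm zeros}(h-|{\rm Re}\,z|)_+\Big\rangle\le\frac h{2L}\langle\mathcal N(h)\rangle .
$$
Choosing $s=k/L$ and $h=3\gamma s$ gives Eq. (8).

Thus, at every size and exactly at zero energy, there is on average at least one channel with decay length greater than $L/3\gamma$. This is the counterpart, for a periodically continued square sample, of the nonzero limit of $\xi_M/M$ that identifies the metal in Ref. [6].

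*Insulating phase.* The Green-function bound in Eq. (6) follows from a fractional-moment expansion [20] over neutral clusters, given in Sec. S-III. Here we deduce the bound on $\sigma$.

For $q\ge1$ define the norm $\|Y\|_{(q)}=(L^{-2}\langle{\rm Tr}|Y|^q\rangle)^{1/q}$. The part of $Y$ with a fixed displacement $\mathbf r$ is a direct sum of blocks. The triangle inequality therefore gives
$$
\|Y\|_{(q)}\le\sum_{\mathbf r}\max_{\mathbf x}\big\langle\|Y(\mathbf x,\mathbf x+\mathbf r)\|_1^q\big\rangle^{1/q}. \tag{14}
$$
Consequently $\|J\|_{(4)}\le C$, and the exponential decay of $G$ implies $\|[X,G]\|_{(3/2)}\le C$.

In an open box, $J=[X,D]=-D[X,G]D$. Hence $T$ equals $-\eta[X,G]$ multiplied by a contraction on each side, and $\|T\|_{(3/2)}\le C\eta$. The definition of $T$ also gives $\|T\|_{(4)}\le C/\eta$. By Hölder's inequality,
$$
\|T\|_{(2)}\le\|T\|_{(3/2)}^{3/5}\,\|T\|_{(4)}^{2/5}\le C\eta^{1/5}.
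$$
Equation (9) now gives $\sigma_L(\eta)\le C\eta^{2/5}$, which completes the proof of Theorem 1.

*Adatoms.* The insulator above requires the sublattice imbalance to be compensated locally. Vacancies, which break this condition, are known to affect the chiral DOS strongly [21]. For adatoms we can prove that the insulator disappears.

Consider the nearest-neighbor Hamiltonian of Ref. [6] on a torus of even size. Its hoppings are $1+v_e$ or $e^{-\delta}(1+v_e)$, with the $v_e$ independent and uniform in a complex square of side $W$. Add $\lceil nL^2\rceil$ adatoms of each sublattice type at independent, uniformly distributed positions. Couple each adatom to all orbitals of the opposite type as in Eq. (4).

**Theorem 2.** *For all $W>0$, all $\delta$, and all $n,\gamma>0$,*
$$
\liminf_{\eta\to0}\ \liminf_{L\to\infty}\ \sigma_L(\eta)\ge 2\pi n/\gamma .
$$

*Proof.* The twist average removes the dependence on $\theta$. So Eq. (9) holds, and $f$ is jointly convex in $g$ and the log-amplitudes of the adatom hoppings. It is also nondecreasing in these log-amplitudes. The proof of Lemma 1 therefore applies when only adatoms are displaced.

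Displace all $A$ adatoms by $\Delta^\pm=\pm h/\gamma$. This preserves the ensemble and gives $c_i=h^2/2\gamma$ for each of them. Averaging Eq. (11) and letting $h\to0$ yields $\sigma_L(\eta)\ge2\pi[n-\rho_L(\eta)]/\gamma$. Section S-II shows that $\limsup_{L\to\infty}\rho_L(\eta)\to0$ as $\eta\to0$. $\blacksquare$

*Summary and outlook.* We have proved that a 2D system of class AIII without weak topology has an MIT. It separates an exponentially localized phase from a phase with positive dc conductivity. The metal persists at arbitrarily weak hopping between sites if the polarization disorder is strong enough. This agrees with the RG picture [5,6], in which a large Gade coupling stabilizes the metal. We have also shown that the whole insulating region of Ref. [6] is unstable to unpaired adatoms with exponentially decaying couplings.

Three questions remain open: (i) the position and exponents of the critical point; (ii) the existence of the metal at $\delta\ne0$ in the model of Ref. [6] without adatoms; and (iii) the removal of condition (1), which is a special property of the ensemble. For Gaussian polarization, vortices would be rare but present, and the methods of Ref. [22] may be needed.

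---

## Supplementary Material

### S-I. Thermodynamic limit

In this section $\eta>0$ is fixed, and constants may depend on it. We have
$$
\Phi_L=\frac1{2L^2}\langle{\rm Tr}\ln|H-i\eta|\rangle .
$$
The function $\lambda\mapsto\ln|\lambda-i\eta|$ has Lipschitz constant $1/2\eta$. A change $\Delta H$ therefore alters the trace by at most $\|\Delta H\|_1/2\eta$.

Divide the sample into $\ell\times\ell$ boxes and a remainder of $O(\ell L)$ sites. Delete the orbitals of the remainder, those assigned to boundary sites of the boxes, and all hoppings that leave a box. The hoppings decay exponentially, and the orbital numbers have finite moments. Hence the mean number of deleted orbitals and the mean total modulus of deleted hoppings are both $O(L^2/\ell+\ell L)$.

What remains is a direct sum of boxes whose common law does not depend on $L$ or on the boundary condition. Thus
$$
\Phi_L=\varphi_\ell+O(1/\ell+\ell/L),
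$$
where $\varphi_\ell$ is the contribution of one box per unit area. Taking $L\to\infty$ and then $\ell\to\infty$ proves that $\Phi_L$ converges.

With $\mathcal G=(H-i\eta)^{-1}$ and primes denoting $\partial_g$,
$$
\partial_g^3\,{\rm Tr}\ln|H-i\eta|={\rm Re}\,{\rm Tr}\big[\mathcal GH'''-3\mathcal GH'\mathcal GH''+2(\mathcal GH')^3\big].
$$
For $|g|\le\gamma/2$, Eq. (14) bounds the norms of $H'$, $H''$ and $H'''$ uniformly in $L$. Since $\|\mathcal G\|\le1/\eta$, Hölder's inequality bounds $\partial_g^3\Phi_L$ uniformly as well. Second difference quotients therefore approximate $\partial_g^2\Phi_L$ uniformly in $L$. It follows that $\partial_g^2\Phi_L$ converges to the second derivative of $\lim_L\Phi_L$.

### S-II. Density of states

The function $\rho_L(\eta)=\eta\,\partial_\eta\Phi_L$ increases with $\eta$. Also $\Phi_L(0,1)\le(2L^2)^{-1}\langle{\rm Tr}\,D^\dagger D\rangle\le C$. Hence
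$$
\rho_L(\eta)\ln(1/\eta)\le\Phi_L(0,1)-\Phi_L(0,\eta)\le C-\Phi_L(0,\eta). \tag{S1}
$$
It remains to bound $\Phi_L$ from below.

In the model of Theorem 1, send $\lceil a_e\rceil$ units of flow from the start of each bond to its bond orbital. Send $\lfloor a_e\rfloor$ units from there to the end of the bond. By Eq. (2), the net inflow at every point equals the number of $A$ orbitals there minus the number of $B$ orbitals. Decomposing this integer flow into paths and cycles gives a perfect matching of $A$ with $B$, of total length at most $\sum_e(|a_e|+1)$.

By the monotonicity shown in Lemma 1, deleting all other hoppings can only lower $f$. A matched pair at distance $r$ contributes at least $\langle\ln|\xi|\rangle-(\gamma+|g|)r$. Therefore $\Phi_L(g,\eta)\ge-C$ for all $\eta$ and $L$, and Eq. (S1) gives Eq. (10).

For Theorem 2, divide the torus into squares with sides between $\ell$ and $2\ell$, and match as many adatoms as possible inside each square. The mean imbalance in a square is $O(\ell)$, so the density of unmatched adatoms is at most $C/\ell$. Delete all adatom hoppings except the matched ones, which again lowers $f$. A matched pair then contributes at least $-C\ell$, and an unmatched pair contributes $\ln\eta$.

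The determinant of the host lattice is affine in each hopping $t$. The bounded density of $t$ implies $\langle\ln|A+Bt|\rangle\ge\ln|B|-C$ for all constants $A$ and $B$. Applying this successively to the bonds of one perfect matching shows that the host contributes at least $-CL^2$. Altogether,
$$
\Phi_L(0,\eta)\ge-C\ell-(C/\ell)\ln(1/\eta).
$$
For small $\eta$ and large $L$, choose $\ell=\sqrt{\ln(1/\eta)}$. Equation (S1) then gives $\rho_L(\eta)\le C/\sqrt{\ln(1/\eta)}$.

### S-III. Localization

We work in an open box. Call a bond active if $|a_e|>\frac14$. The active bonds divide the sites into clusters $\mathcal C$, including isolated sites.

The orbital on an inactive bond lies within $\frac14$ of the site that lost it, and is assigned to that site. Each cluster therefore has equal numbers $N_{\mathcal C}$ of $A$ and $B$ orbitals. If $\mathcal C$ has $k$ active bonds, it has at most $k+1$ sites. Since $m_{\mathbf x}\le7+\sum_{{\rm active}\ e\ni\mathbf x}|a_e|$,
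$$
N_{\mathcal C}\le7(k+1)+2\sum_{e\in\mathcal C}|a_e|\le7\prod_{e\in\mathcal C}(2+|a_e|), \tag{S2}
$$
where $e$ runs over the active bonds of $\mathcal C$.

Distances between $A$ and $B$ orbitals of $\mathcal C$ are at most $\frac14$ if $k=0$, and at most $k+\frac12$ otherwise. All entries of $D_{\mathcal{CC}}$ thus have standard deviation at least
$$
\tau_{\mathcal C}=e^{-\gamma U(1/4)-2\gamma k}.
$$
An $A$ orbital assigned to $\mathbf x$ is at distance at least $|\mathbf x-\mathbf y|/2$ from any other site $\mathbf y$. By convexity of $U$, its hoppings to $\mathbf y$ have standard deviation at most
$$
e^{-\gamma U(1/4)}\,e^{-c_0\gamma|\mathbf x-\mathbf y|},\qquad c_0=U(\tfrac12)-U(\tfrac14)>0 . \tag{S3}
$$

Fix the geometry, and write $[Y]=\langle\|Y\|_1^{3/2}\rangle_\xi^{2/3}$. Let $S$ be any fixed matrix. The norm of a column of $(D_{\mathcal{CC}}+S)^{-1}$ is the inverse distance from the corresponding row of $D_{\mathcal{CC}}+S$ to the span of the other rows. Given the other rows, this distance is the modulus of a shifted complex Gaussian of variance at least $\tau_{\mathcal C}^2$. It is smaller than $t$ with probability at most $t^2/\tau_{\mathcal C}^2$, so its power $-\frac32$ has mean at most $4\tau_{\mathcal C}^{-3/2}$. Summing over columns gives
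$$
[(D_{\mathcal{CC}}+S)^{-1}]\le3N_{\mathcal C}/\tau_{\mathcal C}. \tag{S4}
$$

Let $G^{\setminus\mathcal C}$ be the Green function with $\mathcal C$ removed. The Schur complement formulas give $G_{\mathcal{CC}}=(D_{\mathcal{CC}}+S)^{-1}$, with $S$ independent of $D_{\mathcal{CC}}$. For $\mathcal C'\ne\mathcal C$ they give
$$
G_{\mathcal{CC}'}=-G_{\mathcal{CC}}\sum_{\mathcal C_1\neq\mathcal C}D_{\mathcal{CC}_1}\,G^{\setminus\mathcal C}_{\mathcal C_1\mathcal C'} .
$$
We first average over $D_{\mathcal{CC}}$ using Eq. (S4). We then use Minkowski's inequality and the independence of $D_{\mathcal{CC}_1}$ and $G^{\setminus\mathcal C}$. The Hilbert-Schmidt norm of $D_{\mathcal{CC}_1}$ has root mean square at most $\sqrt{N_{\mathcal C}N_{\mathcal C_1}}$ times the sum of Eq. (S3) over $\mathbf x\in\mathcal C$ and $\mathbf y\in\mathcal C_1$.

Iterating, and using Eq. (S2), we obtain
$$
[G(\mathbf x,\mathbf y)]\le e^{\gamma U(1/4)}\sum_{\rm paths}\ \prod_{\mathcal C}\Big(147\prod_{e\in\mathcal C}e^{2\gamma}(2+|a_e|)^2\Big)\prod_{\rm hops}e^{-c_0\gamma|\mathbf r|}. \tag{S5}
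$$
A path is a sequence of distinct clusters leading from $\mathbf x$ to $\mathbf y$. Each hop $\mathbf r\neq0$ joins a site of one cluster to a site of the next.

We now take the $L^{3/2}$ norm over the geometry. Enlarge the sum in Eq. (S5) to all sequences of disjoint connected bond sets, including single sites, and insert the indicator that all their bonds are active. Distinct bonds are independent, so Minkowski's inequality assigns to each bond the factor
$$
\varepsilon=e^{2\gamma}\big\langle\mathbf 1_{|a_e|>1/4}\,(2+|a_e|)^3\big\rangle^{2/3}.
$$
At fixed $\gamma$, this tends to zero as $R\to0$.

A given site belongs to at most $16^k$ connected sets of $k$ bonds, and each such set has at most $k+1$ exit sites. Also, $|\mathbf x-\mathbf y|$ is at most the total number of bonds in the path plus the total length of its hops. After multiplication by $e^{|\mathbf x-\mathbf y|}$, the sum is therefore bounded by a geometric series. Each cluster contributes a factor $Q_1$ and each hop a factor $Q_2$, where
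$$
Q_1=147\sum_{k\ge0}(k+1)(16e\varepsilon)^k,\qquad Q_2=\sum_{\mathbf r\ne0}e^{-(c_0\gamma-1)|\mathbf r|}.
$$
Choose $\gamma_0$ so that $Q_2\le1/600$ for $\gamma\ge\gamma_0$. Then choose $R_0$ so that $Q_1\le300$ for $R\le R_0$. The series converges uniformly in $L$, which proves the first bound in Eq. (6).
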